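# The radial instanton on the 5-ball is minimizing: a proof by flat slices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petrache proved that the radial pullback of the standard charge-one instanton on $S^4$ minimizes the Yang–Mills energy on $B^5$ among weak connections with the same boundary trace. We give a short proof. The Chern–Weil integral over a flat slice of the ball is determined modulo $\mathbb Z$ by the boundary data. Integrating over parallel slices and averaging over their direction gives the sharp bound.

## 1. The theorem

Let $B\subset\mathbb R^5$ be the open unit ball, $S=\partial B$, and $\sigma$ the rotation-invariant probability measure on $S$. On $\mathfrak{su}(n)$, $n\ge2$, we use the norm $|\xi|^2=-\operatorname{tr}\xi^2$. For an $SU(n)$-connection $A$ with curvature $F_A$, put
$$
\mathrm{YM}(A)=\int_B|F_A|^2,\qquad c(A)=\frac1{8\pi^2}\operatorname{tr}(F_A\wedge F_A).
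$$
We use three textbook facts [DK].

**(F1)** An $\mathfrak{su}(n)$-valued 2-form $F$ on an oriented Euclidean 4-space satisfies $\operatorname{tr}(F\wedge F)=(|F^-|^2-|F^+|^2)\,\mathrm{vol}$ and $|F|^2=|F^-|^2+|F^+|^2$.

**(F2)** For a smooth connection, $c(A)$ is closed and gauge invariant. Its integral over a closed oriented 4-manifold is an integer.

**(F3)** The standard instanton $\phi$ on $S$, with $SU(2)\subset SU(n)$, is anti-self-dual, has $c_2=1$, and has $|F_\phi|$ constant. Thus $c(\phi)=\sigma$ and $\int_S|F_\phi|^2=8\pi^2$.

The competitors are those of [P, §1.1]. Let $\mathcal R_\phi$ consist of the finite-energy connections that are smooth on some $SU(n)$-bundle over $\overline B\setminus\Sigma$, for some finite $\Sigma\subset B$, and whose restriction to $S$ is gauge equivalent to $\phi$. The Petrache–Rivière class $\mathcal A^\phi_{SU(n)}(B)$ of weak connections with trace $\phi$ [PR] is the strong closure of $\mathcal R_\phi$. In particular, for each $A$ in this class there are $A_k\in\mathcal R_\phi$ such that, in suitable gauges,
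$$
F_{A_k}\to F_A\quad\text{in }L^2(B).\tag{1}
$$
This is the description of the class given and used in [P], and we adopt it unchanged.

Let $A_{\rm rad}=(x/|x|)^*\phi$. It belongs to $\mathcal R_\phi$, with $\Sigma=\{0\}$.

**Theorem** ([P, Theorem 1.2]). *Every $A\in\mathcal A^\phi_{SU(n)}(B)$ satisfies*
$$
\mathrm{YM}(A)\ \ge\ 8\pi^2=\mathrm{YM}(A_{\rm rad}).
$$

## 2. Previous proofs, and what is new

Petrache reduces the theorem to a sharp $L^1$ bound for vector fields with integer point charges [P, Theorem 1.3]. We keep this short reduction. The difficulty lies in the bound, since the number, positions and signs of the charges are arbitrary. I know of the following approaches to it.

* Petrache [P] decomposes the field into curves by Smirnov's theorem and encodes the curves in a weighted graph. Two inductions based on the max-flow min-cut theorem reduce the problem to one charge, whose position is then optimized.
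* Brezis, Coron and Lieb [BCL] had met the same problem in proving that $x/|x|:B^3\to S^2$ minimizes the Dirichlet energy. They use minimal connections, Kantorovich duality and a combinatorial argument.
* Li [Li, Proposition 4] recently proved a sharp $L^q$ version in $\mathbb R^m$, $1<q<m/(m-1)$, for fields equal to the radial field outside the ball. His proof is an inductive construction of growing and merging balls. For such fields, letting $q\downarrow1$ gives the $L^1$ bound.

For sphere-valued maps there is also Lin's short null-Lagrangian argument [Lin]. It uses the map itself as a unit vector field, and a connection supplies no such field.

**What is new is the proof of the bound**, stated as the Lemma below. It uses only the divergence theorem and Fubini's theorem. It never moves, pairs or merges the charges, and it needs no decomposition theorem, duality, combinatorics or induction. To my knowledge this proof has not appeared before. Averaging over directions is the classical device of Cauchy and Crofton. Other averages over projections were applied to $x/|x|$ in [CG] and [Li].

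## 3. The proof

In the Lemma, $B$, $S$ and $\sigma$ may be taken in any $\mathbb R^m$ with $m\ge2$.

**Lemma.** *Let $\Sigma\subset B$ be finite, and let $X\in L^1(B;\mathbb R^m)$ be $C^1$ and divergence free on $\overline B\setminus\Sigma$. Suppose that the outward flux $d_a$ of $X$ through small spheres about each $a\in\Sigma$ is an integer, and that the outward normal component of $X$ on $S$ equals $1/|S|$. Then $\int_B|X|\ge1$.*

*Proof.* By rotation invariance, there is a constant $\kappa>0$ such that
$$
\int_S|v\cdot e|\,d\sigma(e)=\kappa|v|\qquad\text{for all }v\in\mathbb R^m.\tag{2}
$$
Fix $e\in S$. For all but finitely many $t\in(-1,1)$, the disc $D_t=\{x\in B:x\cdot e=t\}$ misses $\Sigma$. Apply the divergence theorem on $\{x\in B:x\cdot e>t\}$, with small balls about the points of $\Sigma$ removed. This gives
$$
\int_{D_t}X\cdot e\ =\ \sigma\{x\cdot e>t\}-\sum_{a\in\Sigma,\ a\cdot e>t}d_a .\tag{3}
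$$
The sum is an integer. The distance from $\sigma\{x\cdot e>t\}$ to $\mathbb Z$ is the measure of the smaller of the two caps into which $\partial D_t$ divides $S$. Hence
$$
\int_{D_t}|X\cdot e|\ \ge\ \tfrac12\,\sigma\{|x\cdot e|>|t|\}.
$$
Integrating over $t\in(-1,1)$, we get
$$
\int_B|X\cdot e|\ \ge\ \int_0^1\sigma\{|x\cdot e|>t\}\,dt=\int_S|x\cdot e|\,d\sigma(x)=\kappa.\tag{4}
$$
Now integrate (4) with respect to $d\sigma(e)$. By (2), the result is $\kappa\int_B|X|\ge\kappa$. ∎

*Proof of the Theorem.* Since $|F_{A_{\rm rad}}(x)|^2=|x|^{-4}|F_\phi|^2$, polar coordinates and (F3) give
$$
\mathrm{YM}(A_{\rm rad})=\int_0^1r^{-4}r^4\,dr\int_S|F_\phi|^2=8\pi^2 .
$$

Let $A\in\mathcal R_\phi$, and define a vector field $X$ by $\iota_X\mathrm{vol}=c(A)$. The flux of $X$ through an oriented hypersurface is then the integral of $c(A)$ over it. For any unit vector $e$, (F1) applied to the restriction of $F_A$ to $e^\perp$ gives $8\pi^2|X\cdot e|\le|F_A|^2$. Therefore
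$$
8\pi^2|X|\le|F_A|^2,\tag{5}
$$
and in particular $X\in L^1$.

By (F2), $X$ is divergence free off $\Sigma$ and has integer flux through small spheres about the points of $\Sigma$. On $S$, the form $c(A)$ restricts to $c(\phi)=\sigma$, so the normal component of $X$ is $1/|S|$. The Lemma and (5) give $\mathrm{YM}(A)\ge8\pi^2$. By (1), this inequality passes to every $A\in\mathcal A^\phi_{SU(n)}(B)$. ∎

## 4. Complements

Nothing in this section is needed for the proof above.

### 4.1 Why no constant is lost

The field of $A_{\rm rad}$ is $X_{\rm rad}=x/(|S||x|^5)$. On each disc $D_t$ with $t\ne0$, the function $X_{\rm rad}\cdot e$ has constant sign, and its integral has modulus less than $\frac12$. So $X_{\rm rad}$ attains the lower bound on all these discs simultaneously.

### 4.2 The Lemma needs no smoothness

Suppose only that $X\in L^1$, and that the divergence and boundary conditions hold weakly:
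$$
\int_BX\cdot\nabla\psi=\int_S\psi\,d\sigma-\sum_a d_a\psi(a)\qquad\text{for all }\psi\in C^1(\overline B).
$$
Taking $\psi(x)=\int_{-1}^{x\cdot e}h(t)\,dt$ with $h$ an arbitrary continuous function gives (3) for almost every $t$. The rest of the proof is unchanged. This recovers [P, Theorem 1.3], with total outward flux normalized to $1$, in every dimension.

### 4.3 A version without approximation

One can also impose the boundary condition by extending $A$ by $A_{\rm rad}$ outside $B$. The argument then applies directly to weak connections, without (1). It only needs integer Chern–Weil integrals on almost all spheres, as one has for Sobolev connections in dimension four [U].

**Proposition.** *Let $A$ be a connection form on $\mathbb R^5$ with $A,F_A\in L^2_{\rm loc}$, gauge equivalent to $(x/|x|)^*\phi$ outside $B$. Suppose that $\int_{\partial B_r(p)}c(A)\in\mathbb Z$ for every $p\in\mathbb R^5$ and almost every $r>0$. Then $\mathrm{YM}(A)\ge8\pi^2$.*

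*Proof.* Define $X$ as before, so that (5) holds and $X=X_{\rm rad}$ outside $B$. Fix $e\in S$ and $R>2$, and put
$$
f(x)=|x+Re|-R,\qquad s(t)=\sigma\{f<t\}\quad(|t|<1).
$$
By the divergence theorem on $\{f<t\}\setminus\overline B$, the flux of $X$ through the part of the sphere $\{f=t\}$ outside $B$ is $s(t)$. For almost every $t$, the flux through the part inside $B$ therefore lies in $\mathbb Z-s(t)$. Integrating in polar coordinates about $-Re$ gives
$$
\int_B|X\cdot\nabla f|\ \ge\ \int_{-1}^1\min\{s(t),1-s(t)\}\,dt .
$$
As $R\to\infty$, we have $f\to x\cdot e$ in $C^1(\overline B)$, so dominated convergence yields (4). Average over $e$ and use (5). ∎

### 4.4 The instanton must be the standard one

The proof in [P] uses the constancy of $|F_\phi|$, as ours does. This loses no generality, because the theorem is false for every other charge-one instanton $\phi'$.

Indeed, such a $\phi'$ is, up to gauge, the pullback of $\phi$ by a non-isometric conformal map [AHS]. So $|F_{\phi'}|^2$ is proportional to $|x-b|^{-8}$ for some $b\in B\setminus\{0\}$, and
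$$
w:=\int_Sx\,|F_{\phi'}|^2\ne0 .
$$
We move the singularity, as [BCL] do for harmonic maps; compare also [HLW, Proposition 3.1]. For $a\in B$, define $p_a(a+s(x-a))=x$ for $x\in S$ and $0<s\le1$. In these coordinates the volume element is $s^4(1-a\cdot x)\,ds\,dx$. The differential of $p_a$ is $s^{-1}$ times the projection onto $x^\perp$ along $x-a$, so its operator norm is at most $s^{-1}(1-|a|^2)^{-1/2}$. Thus $p_a^*\phi'$ has trace $\phi'$ and
$$
\mathrm{YM}(p_a^*\phi')\le(1-|a|^2)^{-2}\,(8\pi^2-a\cdot w).
$$
For $a=\varepsilon w$ with $\varepsilon>0$ small, this is less than $8\pi^2=\mathrm{YM}(p_0^*\phi')$.
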